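\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\runs}{\mathcal R}
\newcommand{\bigO}{\mathcal O}
\newcommand{\softO}{\widetilde{\mathcal O}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\shift}{\operatorname{shift}}
\newcommand{\op}[1]{\textsf{#1}}

\begin{document}

\title{\large\textbf{Approximate Pattern Matching in Run-Compressed Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\runs$ be the number of runs in the Burrows-Wheeler transform of a text $T\in\Sigma^n$. We prove that $o(\runs)$ extra bits turn the run-length encoded transform into an index for pattern matching under edit distance. Given a pattern of length $m$ and a threshold $k$, both at query time, the index lists the $d$ distinct substrings of $T$ within distance $k$ of the pattern in $(1+d)\,m\log^{5k+\bigO(1)}n$ worst-case time, on any polynomial alphabet. All their occurrences can then be located within $\bigO(\runs)$ words. The time is $(1+d)\,m\,n^{o(1)}$ whenever $k=o(\log n)$. Under the Strong Exponential Time Hypothesis, no index built in polynomial time, compressed or not, extends this range to all $k=\bigO(\log n)$.
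\end{abstract}

\section{Introduction}

The run-length encoded Burrows-Wheeler transform (RLBWT)~\cite{bw,mnsv} stores a text in $\bigO(\runs)$ words, where $\runs$ is the number of equal-letter runs in the transform. On repetitive texts $\runs$ can be exponentially smaller than the length $n$. Policriti and Prezza~\cite{pp} found that two suffix array samples per run are enough to locate one occurrence of a string, and used this to compute LZ77 in $\bigO(\runs)$ words. The $r$-index~\cite{gnp,nt} locates all occurrences in the same space. These results concern \emph{exact} occurrences. The leading application of such indexes, however, is the alignment of sequencing reads to collections of genomes, and there the pattern of length $m$ must be found with up to $k$ errors.

Indexes based on the RLBWT handle errors by backtracking, usually organized in search schemes~\cite{kst,fn}. This works well on typical inputs, but the worst-case bounds grow like $(m|\Sigma|)^k$. One can instead scan a compressed text~\cite{ckw}, paying at least its size for each query. For plain texts, the errata trees of Cole, Gottlieb, and Lewenstein~\cite{cgl} replace the factor $m^k$ by $\log^kn$ and take $\bigO(n\log^kn)$ words. Chan et al.~\cite{chan} reached $\bigO(n)$ words with a $\log^{k(k+1)}n$ term in the query time. For Hamming distance, Kociumaka and Radoszewski~\cite{kr} saved a logarithmic factor in the space of errata trees, and Bibbens, Borevitz, and McCauley~\cite{bbm} obtained $\bigO(n)$ words with a $\log^{4k}n$ term. The latter authors also give smaller indexes on top of the text, but the query time grows polynomially with the factor saved, which in our setting would be $n/\runs$. Errata trees have been adapted to repetitive texts as well~\cite{ghpt}, at the price of a factor $\log^{k+\bigO(1)}n$ over the compressed size.

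Three obstacles separate these results from $\bigO(\runs)$ words. First, errata trees hold about $\log^kn$ copies of every indexed position. Second, they compare arbitrary fragments of the text, and fast random access in $\bigO(\runs)$ words is an open problem (see~\cite{dk}). Third, only a few positions can be indexed, while a nearly periodic pattern may match at many offsets without any forced alignment between its positions and those of the text.

We overcome these obstacles with an index that adds only $o(\runs)$ \emph{bits} to the RLBWT and serves all thresholds at once. For constant $k$ it spends $m\log^{\bigO(1)}n$ time per distinct matching substring, within a polylogarithmic factor of the time needed to write that substring down. To our knowledge, no index of $\bigO(\runs)$ words was known to decide in $m\log^{\bigO(1)}n$ worst-case time whether a pattern occurs with two mismatches. The precise statement is Theorem~\ref{thm:main}.

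Several ingredients come from earlier work. The recursion on first mismatches is that of~\cite{cgl}. Its four-way form, and the idea of discarding the bottom of the tree and recovering it by function inversion~\cite{hellman,fiatnaor}, are from~\cite{bbm}. Sampling by local consistency~\cite{kk}, Lyndon roots, and breaks of periodicity is used for Hamming distance in~\cite{kr}. We add a sampling lemma for edit distance, by which every match missed by the samples is a periodic shift of another match (Lemma~\ref{lem:dichotomy}). We also give a two-sided search whose cost depends on the number of \emph{distinct} matches (Lemma~\ref{lem:search}). Both are arranged so that the text is read only sequentially, starting from known BWT rows. Random access is never needed.

\subsection{Notation}

We work on a RAM with $\Theta(\log n)$-bit words and an integer alphabet of size $n^{\bigO(1)}$. Let $L=\lceil\log_2n\rceil$. The notation $\softO$ hides a factor $L^{\bigO(1)}$ whose exponent does not depend on $k$. Strings are indexed from $0$, $Y[i..j)$ excludes position $j$, and $Y[i..]$ is a suffix (empty if $i\ge|Y|$). We write $\overleftarrow Y$ for the reverse of $Y$, $\lcp$ for the length of the longest common prefix, and $\ed$ for edit distance.

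The text $T$ ends with a unique smallest character $\$$. We read it cyclically, so that $T[i]$ is defined for every integer $i$. The \emph{row} of position $i$ is the lexicographic rank of the rotation starting at $i$, and the BWT holds $T[i-1]$ in that row. The function $LF$ maps the row of $i$ to the row of $i-1$. The RLBWT takes $\bigO(\runs)$ words and supports in $\bigO(\log n)$ time: access to the BWT, $LF$, $LF^{-1}$, one step of backward search, and finding the first row of the $j$-th run~\cite{mnsv,gnp}. Thus we can count the occurrences of a string $X$ in $\softO(|X|)$ time. Given the row of $i$, we can also extract $T[i-\ell..i+\ell)$ in $\softO(\ell)$ time.

A query is a pattern $P$ of length $m$ without $\$$, and a threshold $0\le k<m$. A \emph{match} is a substring $X$ of $T$ without $\$$ such that $\ed(P,X)\le k$. There are $d$ distinct matches, with $occ$ occurrences in total. Our bounds use the quantity
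$$\Lambda_k=9^k\binom{L+k}{k}.$$
It is $\bigO(\log^kn)$ for $k\le L$, and $n^{o(1)}$ for $k=o(\log n)$.

\section{Algorithm}\label{sec:alg}

This section describes how a query is answered. How the required information fits in $o(\runs)$ bits is the subject of Section~\ref{sec:structures}. Fix a threshold $k\le L$ and a power of two $M$, and consider patterns with $M/2<m\le M$. Patterns longer than $n+k$ have no match, so $M=\bigO(n)$ and there are $\bigO(L^2)$ pairs $(k,M)$. Each pair has its own structure.

We select $\softO(\runs)$ positions of the text, called \emph{samples}, and $\softO(1)$ positions of the pattern, called \emph{splits}. A tree over the samples finds the matches in which a split is aligned with a sample. The remaining matches are obtained from these by shifting.

\subsection{Text Sampling}

The \emph{centers} are the $\runs$ positions whose rows begin a BWT run. The \emph{window} of a center $i$ is $T[i-3M..i+3M)$. The next lemma is the attractor property of run boundaries~\cite{kp}.

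\begin{lemma}\label{lem:window}
Every string $T[i..i+\ell)$ with $1\le\ell\le3M$ occurs in a window.
\end{lemma}

\begin{proof}
Choose the occurrence for which the row of $i$ is smallest. It suffices to show that one of $i+1,\dots,i+\ell$ is a center. Suppose not, and let $j$ be the position whose row immediately precedes that of $i+\ell$. The two rows are in the same run, so $T[j-1]=T[i+\ell-1]$ and $LF$ maps them to consecutive rows. Repeating this $\ell$ times gives an occurrence at $j-\ell$ whose row precedes that of $i$, a contradiction.
\end{proof}

In each window $W$ we choose a set of \emph{anchors} in $\{0,\dots,|W|\}$, and in $P$ we choose the splits in $\{0,\dots,m\}$. Put
$$\tau=\left\lfloor\frac{M}{8(k+1)}\right\rfloor,\qquad\kappa=3(k+1).$$
If $\tau=0$, all positions are chosen. Otherwise $|W|/\tau=\bigO(\kappa)$, and we choose positions of two kinds.

\paragraph{Marked positions.}
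A predicate on strings of length $3\tau$ \emph{marks} position $y$ of a string $Y$ if it holds for $Y[y..y+3\tau)$. It is \emph{sparse} in $W$ if it marks at most $8|W|/\tau$ positions of $W$. A string of length $4\tau$ is \emph{varied} if the substrings of length $3\tau$ at its first $\tau$ positions are distinct.

\begin{lemma}\label{lem:marks}
There are $\bigO(L)$ predicates, stored in $\bigO(L)$ words and computable at all positions of a string $Y$ in $\softO(|Y|)$ time, with the following property. For every window $W$ and every varied substring of $W$, some predicate that is sparse in $W$ marks one of the first $\tau$ positions of that substring.
\end{lemma}

\begin{proof}
With high probability, a random Karp-Rabin fingerprint of $\bigO(L)$ bits is injective on the strings $T[i..i+3\tau)$. Let $\tau\le2^b<2\tau$. A predicate applies a pairwise independent hash function with $2^b$ values to the fingerprint, and holds if the result is $0$.

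Fix a window and a varied substring, and let $\theta=\tau/2^b\in(1/2,1]$. By inclusion-exclusion, one of the $\tau$ positions is marked with probability at least $\theta-\theta^2/2\ge3/8$. By Markov's inequality, the predicate fails to be sparse with probability at most $1/8$. It therefore succeeds with probability at least $1/4$. There are $n^{\bigO(1)}$ requirements, so $\bigO(L)$ independent predicates meet all of them with high probability.
\end{proof}

Every position of $W$ marked by a predicate that is sparse in $W$ is an anchor. The \emph{pieces} of $P$ are the strings $P[4\tau e..4\tau(e+1))$ for $0\le e\le k$; they fit in $P$ because $4\tau(k+1)\le M/2$. For each piece and each predicate, the first marked position among the first $\tau$ positions of the piece, if there is one, is a split.

\paragraph{Grid positions.}
A \emph{seed} of a string $Y$ is a multiple $z$ of $\tau$ such that $Y[z..z+2\tau)$ has shortest period $p<\tau$. The substrings of length $p$ starting at $z,\dots,z+p-1$ are the distinct rotations of a primitive string. Let $\rho$ be the start of the lexicographically smallest. We attach the following objects to the seed.
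\begin{itemize}
\item Its \emph{grid points} are the integers $g\equiv\rho\pmod p$, and its \emph{cells} are the intervals $[g,g+p)$.
\item A \emph{break} is a position $y$ with $Y[y]\ne Y[y+p]$. A cell is \emph{broken} if it contains a break.
\item Starting from the cell of $z$, included, take the first $3\kappa$ broken cells in each direction, or all of them if there are fewer. The \emph{landmarks} are the breaks in these cells, together with $0$ and $|Y|$.
\end{itemize}
Let $G(Y)$ contain, for every seed, its grid points at distance at most $2\kappa p$ from one of its landmarks. Every position of $W$ in $G(W)$ is an anchor. Every position of $P$ at distance at most $2k$ from an element of $G(P)$ is a split.

A window or a pattern has $\bigO(\kappa)$ seeds, each contributing $\bigO(\kappa^2)$ grid points. Hence a window has at most $A$ anchors, for a fixed bound $A=\Theta(L^3)$, and $P$ has $\bigO(L^4)$ splits. Both sets are computed in $\softO(m)$ time, with one scan per predicate and per seed.

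\medskip
A \emph{sample} is a center together with an anchor of its window. If the anchor is at text position $a$, the \emph{contexts} $Y_1$ and $Y_2$ of the sample are the longest prefixes without $\$$ of $T[a..a+2M)$ and of $\overleftarrow{T[a-2M..a)}$. For a split $x$, let $Q_1=P[x..m)$ and $Q_2=\overleftarrow{P[0..x)}$. The sample and the split \emph{witness} the string $\overleftarrow{X_2}X_1$ if each $X_i$ is a prefix of $Y_i$ and
$$\ed(Q_1,X_1)+\ed(Q_2,X_2)\le k.$$
A witnessed string is a match. The converse can fail, and we repair this with the operation $\shift_p(X)=X[0..p)\,X[0..|X|-p)$, defined for $p\le|X|$.

\begin{lemma}\label{lem:dichotomy}
Let $X=T[i..i+|X|)$ be a match. At least one of the following holds.
\begin{enumerate}
\item[(i)] Some sample and some split witness $X$.
\item[(ii)] For the period $p$ of some seed of $P$, we have $p<|X|$, the string $X^+=T[i+p..i+p+|X|)$ is a match, and $X=\shift_p(X^+)$.
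\end{enumerate}
\end{lemma}

\begin{proof}
Since $|X|+\tau\le3M$, some window $W$ contains $T[i..i+|X|+\tau)$. Renumber the positions of $W$ so that this copy starts at $0$. Fix an alignment of $P$ and $X$ with at most $k$ edits. It consists of at most $k+1$ exactly matching \emph{blocks}, possibly empty, separated by single edits. It \emph{passes through} $(x,y)$ if it aligns $P[0..x)$ with $X[0..y)$, in which case $|x-y|\le k$. To prove (i) it is enough to find such a pair in which $x$ is a split and $y$ is an anchor. This is immediate for $\tau=0$, so let $\tau\ge1$.

One of the $k+1$ pieces lies inside a block. If it is varied, Lemma~\ref{lem:marks} gives a predicate that is sparse in $W$ and marks one of its first $\tau$ positions. The first such position is a split in $P$ and an anchor in $W$, so (i) holds.

Otherwise two of the substrings of length $3\tau$ coincide, at distance less than $\tau$. The piece then contains a string $Z$ of length $3\tau$ with shortest period $p<\tau$. By the Fine-Wilf theorem, every substring of $Z$ of length $2\tau$ also has shortest period $p$. So the copies of $Z$ contain the $2\tau$ letters of a seed $z$ of $W$ and of a seed $z_P$ of $P$, both of period $p$. Let $\delta$ be the position of $Z$ in $X$ minus its position in $P$; then $|\delta|\le k$. Both grids are determined by the smallest rotation in $Z$, so the grid of $z$ is the grid of $z_P$ translated by $\delta$. From now on, breaks and cells refer to these two seeds.

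Call a break $y$ of $W$ \emph{tight} if $0\le y<|X|$ and $y$ is within distance $\kappa p$ of $0$, of $m$, or of a break of $P$. Call a break $y$ of $X$ or of $P$ \emph{copied} if the positions $y,\dots,y+p$ lie in one block. We use three facts.
\begin{enumerate}
\item[(a)] A copied break corresponds to a break of the other string at distance at most $k$. The one in $X$ is therefore tight.
\item[(b)] In each of $X$ and $P$, the breaks that are not copied lie in at most $2k$ cells. Indeed, each edit prevents at most $p+1$ consecutive positions from being copied.
\item[(c)] A break $y\in[0,|X|)$ of $W$ that is not tight is a break of $X$ and is not copied. Indeed, $y<m+k$ and $|y-m|>\kappa p$ give $y+p<m-k\le|X|$, and (a) applies.
\end{enumerate}

\emph{Case 1: there is a tight break.} Let $y^*$ be a tight break closest to $z$, and let $\ell=|y^*-z|$. By (b) and (c), at most $2k+2\le3\kappa$ cells are broken from the cell of $z$ to the cell of $y^*$. So $y^*$ is a landmark of $z$.

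Let $x^*$ be $0$, $m$, or a break of $P$, with $|x^*-y^*|\le\kappa p$. We claim that $x^*$ is a landmark of $z_P$. This needs proof only when $x^*$ is a break. Put $z'=z-\delta$. Both $z_P$ and $z'$ start at least $2\tau$ letters of $Z$, so there is no break of $P$ from $z_P$ to $z'$. It remains to count the cells that contain a break $x$ between $z'$ and $x^*$.

If $|x-z'|<\ell-2k$, then $x$ is not copied, since by (a) its copy would be a tight break at distance less than $\ell$ from $z$. These breaks lie in at most $2k$ cells. Since $|x^*-z'|\le\ell+\kappa p+k$, the other breaks lie among $\kappa p+3k+1\le2\kappa p$ consecutive positions, hence in at most $2\kappa+1$ cells. With the cell of $z_P$, the total is at most $2k+2\kappa+2\le3\kappa$. This proves the claim.

Since $|X|\ge3\tau>p$, there is a grid point $y\in[0,|X|]$ of $z$ with $|y-y^*|<p$. It is an anchor. Moreover, $y-\delta$ is a grid point of $z_P$ at distance at most $p+k+\kappa p\le2\kappa p$ from $x^*$, so $y-\delta\in G(P)$. The alignment passes through some pair $(x,y)$, and $|x-(y-\delta)|\le2k$. Thus $x$ is a split and (i) holds.

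\emph{Case 2: there is no tight break.} Let $B_1,\dots,B_s$ be the blocks of length at least $p$. One of them contains $Z$, so $s\ge1$. Write
$$P=C_0B_1C_1\cdots B_sC_s,\qquad X=C'_0B_1C'_1\cdots B_sC'_s.$$
We have $\sum_t\ed(C_t,C'_t)\le k$, and each $C_t$ and $C'_t$ has length at most $k+(k+1)(p-1)<(k+1)p$. By (a), every $B_t$ has period $p$. Let $u_t$ and $v_t$ be its first and last $p$ letters. Also put $v_0=X[0..p)$ and $u_{s+1}=W[|X|..|X|+p)$.

For $0<t<s$, the substring $v_tC_tu_{t+1}$ of $P$ and the substring $v_tC'_tu_{t+1}$ of $X$ start within distance $k$ of each other. If neither had period $p$, they would contain breaks at distance at most $k+(k+2)p\le\kappa p$, and the one in $X$ would be tight. Hence at least one of the identities
\begin{equation}\label{eq:conj}
v_tC'_t=C'_tu_{t+1},\qquad v_tC_t=C_tu_{t+1}
\end{equation}
holds. The first one also holds for $t=0$ and $t=s$. Otherwise $C'_0u_1$ or $v_sC'_su_{s+1}$ would give a break of $W$ in $[0,|X|)$ within distance $\kappa p$ of $0$ or of $m$. Set $\chi_t=1$ if the first identity holds, and $\chi_t=0$ otherwise. Let $\widetilde B_t$ be the prefix of $u_tu_tu_t\cdots$ of length $|B_t|+p(\chi_t-\chi_{t-1})$.

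In $Xu_{s+1}$, replace $C'_tu_{t+1}$ by $v_tC'_t$ for every $t$ with $\chi_t=1$. In $P$, replace $v_tC_t$ by $C_tu_{t+1}$ for every $t$ with $\chi_t=0$. The replaced fragments are disjoint, and by~\eqref{eq:conj} neither string changes. In both strings $B_t$ gains or loses whole periods, for a net change of $p(\chi_t-\chi_{t-1})$ letters. Therefore
$$P=C_0\widetilde B_1C_1\cdots\widetilde B_sC_s,\qquad Xu_{s+1}=v_0\,C'_0\widetilde B_1C'_1\cdots\widetilde B_sC'_s.$$
The string after $v_0$ is $X^+$, so $\ed(P,X^+)\le k$. It contains no $\$$, because $u_{s+1}$ is a suffix of $v_sC'_s$. Finally, $W$ has no break in $[0,p)$, so $v_0=X^+[0..p)$ and $X=\shift_p(X^+)$. This is (ii).
\end{proof}

\begin{corollary}\label{cor:closure}
Every match is obtained from a witnessed match by zero or more operations $\shift_p$, where each $p$ is the period of a seed of $P$ and each intermediate string is a match.
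\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:dichotomy} repeatedly. Each use of (ii) moves to an overlapping occurrence further right. These occurrences cannot pass the $\$$, so (i) eventually applies.
\end{proof}

\subsection{Searching the Samples}\label{sec:tree}

We now build a tree that finds the witnessed matches. Each node holds a set of \emph{entries}, at most one per sample, and is in \emph{phase} $1$, $2$, or $3$. Phases $1$ and $2$ align the two contexts, and phase $3$ removes duplicates. An entry consists of a sample, a \emph{current string}, and a \emph{record} of the edits made so far. Each sample has a private end marker $\#$, and the pattern has the end marker $\dashv$. Markers are ordered together with $\Sigma$ in any fixed way, but are not called letters. The root is in phase $1$ and holds all samples, with current strings $Y_1\#$ and empty records.

A node with at most $K$ entries is a \emph{leaf}; the value of $K$ is set in Section~\ref{sec:structures}. In any other node of phase $1$ or $2$, the \emph{pivot} is the entry whose current string $\pi$ is the lexicographic median. For a string $s\ne\pi$ put $j_s=\lcp(s,\pi)$, and let $h$ be the median of $j_s$ over the other entries. Following~\cite{bbm}, strings fall into four \emph{classes}:
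$$j_s<h;\qquad j_s=h\text{ and }s<\pi;\qquad j_s=h\text{ and }s>\pi;\qquad j_s>h.$$
Each class contains at most half of the entries. If $q$ and $s$ are in different classes, then
\begin{equation}\label{eq:lcp}
\lcp(q,s)=\min(j_q,j_s),
\end{equation}
and the two classes alone tell whether $j_q<j_s$, $j_q=j_s$, or $j_q>j_s$. In the case of equality, \eqref{eq:lcp} holds because $\pi[h]$ lies strictly between $q[h]$ and $s[h]$.

The node has a child for each class and each of the following operations. The child holds the results of applying the operation to the current strings $s$ of the class.
\begin{itemize}
\item \op{keep}: do nothing.
\item \op{sub}: replace $s[j_s]$ by $\pi[j_s]$.
\item \op{ins}: insert $\pi[j_s]$ before $s[j_s]$.
\item \op{del}: remove $s[j_s]$.
\item \op{next}: enter the next phase. On entering phase $2$, the current string becomes $Y_2\#$.
\end{itemize}
The three editing operations append to the record the phase, the position $j_s$, and the letters removed and inserted. An entry is left out of the child if the edit would remove or insert a marker, or would be its $(k+1)$-st edit. Empty children are omitted.

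In an internal node of phase $3$, the pivot is an entry with median record, in any fixed order on records. The two children hold the entries with smaller and with larger records. The other entries with the record of the pivot are dropped.

\paragraph{The search.}
Given a split, we start at the root with $q=Q_1{\dashv}$ and budget $k$. To \emph{examine} a sample is to list the strings that it witnesses with this split. At a leaf we examine all samples, and at an internal node we examine the pivot. In phase $3$ we then visit both children.

In phases $1$ and $2$ we visit the \op{keep} child of the class of $q$. For each of the other three classes we also try the \emph{moves} in the table below. Each cell gives the operation applied to $q$, followed by the operation that names the child to visit.
\begin{center}
\begin{tabular}{l|c|c|c}
move & $j_q<j_s$ & $j_q=j_s$ & $j_q>j_s$\\\hline
replace a letter & \op{sub}, \op{keep} & \op{del}, \op{del} & \op{keep}, \op{sub}\\
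skip a text letter & \op{ins}, \op{keep} & \op{keep}, \op{del} & \op{keep}, \op{del}\\
skip a pattern letter & \op{del}, \op{keep} & \op{del}, \op{keep} & \op{keep}, \op{ins}
\end{tabular}
\end{center}
Each of these moves spends one unit of budget, and may not remove or insert a marker in $q$. A fourth move, \emph{stop}, is free and is available when $j_q\le j_s$ and $q[j_q]={\dashv}$. It visits the \op{next} child, with $q=Q_2{\dashv}$ if that child is in phase $2$.

Let $H=\lceil\log_2(An)\rceil$ and
$$D=(H+1)\,9^{k+2}\binom{H+k+2}{k+2}.$$
We have $H=L+\bigO(\log L)$, and for $a\ge L\ge k$, increasing $a$ by one at most doubles $\binom{a+k}{k}$. Hence $D=\softO(\Lambda_k)$.

\begin{lemma}\label{lem:size}
Every sample belongs to at most $D$ nodes. Up to and including its first nodes of phase $3$, the search for a split makes at most $D$ visits.
\end{lemma}

\begin{proof}
The number of entries halves at each step, so the depth is at most $H$. A node containing a given sample is determined by the sequence of operations leading to it, where steps in phase $3$ count as \op{keep}. At most $k+2$ of these operations differ from \op{keep}, and they are of four kinds.

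A visit is likewise determined by a sequence of steps, of which at most $k+2$ are moves. At most three moves are available for each of three classes, since \emph{stop} excludes the two moves that would remove $q[j_q]$. Both counts are thus at most $(H+1)\sum_{e\le k+2}\binom He9^e\le D$.
\end{proof}

\begin{lemma}\label{lem:search}
The search for a split lists every string witnessed by that split and some sample. It makes $\bigO((k+1)(1+d)D)$ visits. Every sample that it examines in phase $3$ witnesses a match.
\end{lemma}

\begin{proof}
Fix a path of the search and a sample that belongs to all its nodes. During phase $i\in\{1,2\}$, the string $q$ and the current string $s$ of the sample have the form
$$q=U\,Q_i[\alpha..]\,{\dashv},\qquad s=U\,Y_i[\beta..]\,\#,$$
starting with $U$ empty and $\alpha=\beta=0$. To see this, before each move \emph{advance} $\alpha$ and $\beta$ over equal letters as far as possible, appending these letters to $U$. By~\eqref{eq:lcp}, every edit of the move then acts at position $|U|$. Moreover, $\pi[|U|]$ equals $s[|U|]$ if $j_q<j_s$, and equals $q[|U|]$ if $j_q>j_s$. So each cell of the table preserves the form, with the inserted letter, if any, appended to $U$. The three rows add $(1,1)$, $(0,1)$, and $(1,0)$ to $(\alpha,\beta)$, respectively. By induction on the steps:
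\begin{enumerate}
\item[(a)] $\ed(Q_i[0..\alpha),Y_i[0..\beta))$ is at most the budget spent in this phase;
\item[(b)] undoing on $U$ the edits recorded in this phase, last to first, gives $Y_i[0..\beta)$.
\end{enumerate}
At the move \emph{stop} we have $\alpha=|Q_i|$ and $q=U{\dashv}$. Let $\beta_i$ be the value of $\beta$ at that moment.

\emph{Records.} Let the path end at its first node $v$ of phase $3$. The \emph{consumed pair} of an entry of $v$ is $(Y_1[0..\beta_1),Y_2[0..\beta_2))$. By (a) it spells a witnessed match, which proves the last statement of the lemma. We claim that two entries of $v$ have the same record if and only if they have the same consumed pair.

In each phase, the final $U$ depends only on the path. So by (b) the record determines the consumed pair. Conversely, $\beta$ never exceeds $\beta_i$, so every advance stops at the same place if $Y_i$ is cut to $Y_i[0..\beta_i)$. The path and the consumed pair therefore determine all values of $\alpha$, $\beta$, and $U$, and all letters removed or inserted. Hence they determine the record.

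\emph{Number of visits.} A consumed pair is given by a match and by $\beta_2$, which is within $k$ of $|Q_2|$. So $v$ has at most $(2k+1)d$ distinct records. The pivots in the subtree of $v$ have distinct records, so this binary subtree has at most $2(2k+1)d+1$ nodes. The bound follows from Lemma~\ref{lem:size}.

\emph{Completeness.} Let a sample witness $\overleftarrow{X_2}X_1$. We describe a path of the search that retains this sample until it is examined or phase $3$ begins. While $q$ and $s$ are in the same class, take the \op{keep} child. Otherwise choose a move using
$$\Phi=\ed(Q_i[\alpha..],X_i[\beta..]),$$
which advancing does not increase. If both remainders are nonempty, their first letters differ, and by the recurrence for edit distance one of the three moves lowers $\Phi$ by one. If exactly one is nonempty, skipping its first letter lowers $\Phi$ by one. If both are empty, then $q[|U|]={\dashv}$, so $j_q=|U|\le j_s$ and we can stop. These moves remove and insert only letters, and spend at most $\ed(Q_1,X_1)+\ed(Q_2,X_2)\le k$. So all of them are available and retain the sample.

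If the sample becomes a pivot or reaches a leaf, it is examined. Otherwise it reaches phase $3$ with $\beta_1\ge|X_1|$ and $\beta_2\ge|X_2|$. There the search examines some entry with the same record. That entry has the same consumed pair, so it also witnesses $\overleftarrow{X_2}X_1$.
\end{proof}

\subsection{Pseudocode}

Algorithm~\ref{alg} puts the two parts together. Lines 2--3 collect all witnessed matches, by Lemma~\ref{lem:search}. Lines 4--7 close this set under shifts, which yields all matches by Corollary~\ref{cor:closure}. Every string is verified before it enters $\mathcal X$, so nothing else is reported.

\begin{algorithm}[ht]
\caption{Listing the matches of $P$ with at most $k$ edits}\label{alg}
\DontPrintSemicolon
$\mathcal X\leftarrow\emptyset$; compute the splits and seeds of $P$ (no seeds if $\tau=0$)\;
\ForEach{split $x$}{
  search the tree, adding to $\mathcal X$ the strings witnessed by the examined samples\;
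}
\ForEach{$X\in\mathcal X$, including those added in this loop}{
  \ForEach{period $p\le|X|$ of a seed of $P$}{
    \If{$\ed(P,\shift_p(X))\le k$ and $\shift_p(X)$ occurs in $T$}{
      add $\shift_p(X)$ to $\mathcal X$\;
    }
  }
}
\Return $\mathcal X$\;
\end{algorithm}

To examine a sample, we extract its contexts from the row of its center and run the dynamic program for edit distance on $2k+1$ diagonals. This gives at most $(2k+1)^2$ strings in $\softO(m)$ time. Line 6 uses the same dynamic program and one backward search. With $\mathcal X$ kept in a trie, lines 4--7 take $\softO(dm)$ time.

\section{Structures}\label{sec:structures}

Fix a constant $c>0$ and set $K=\lceil ADL^{c+4}\rceil=\softO(\Lambda_k)$.

If $k>L$ or $\runs\le K^4$, we store nothing and answer a query by scanning all windows. For each starting position $i$ in a window $W$, the Landau-Vishkin algorithm~\cite{lv} finds all $j$ with $\ed(P,W[i..j))\le k$ in $\bigO((k+1)^2)$ time, after $\softO(m)$ preprocessing. We keep $W[i..j)$ only if it has no $\$$ and this is its leftmost occurrence in $W$. The latter is a constant-time test on the longest previous factor array of $W$~\cite{ci}. The scan takes $\softO(\runs\,m\,((k+1)^2+d))$ time. This is $\softO((1+d)\,m\Lambda_k^5)$, since $k>L$ implies $\runs\le n\le\Lambda_k$.

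Now let $k\le L$ and $\runs>K^4$. We store the predicates of Lemma~\ref{lem:marks} and the \emph{internal} nodes of the tree. A node keeps its phase, the value $h$, the center, anchor, and record of its pivot, and at most $20$ references to children. Leaves are referred to by consecutive numbers. This is $\bigO(L)$ words per node, and it is enough to rebuild $\pi$ from the RLBWT in $\softO(m)$ time. By Lemma~\ref{lem:size} there are at most $A\runs D/K\le\runs/L^{c+4}$ internal nodes, so they take $\bigO(\runs/L^{c+3})$ words. The lists of anchors and the contents of the leaves are not stored.

\subsection{Leaf implementation}

We recover the leaves with the following form of Fiat-Naor inversion.

\begin{lemma}[Bibbens, Borevitz, and McCauley~\cite{bbm}]\label{lem:inv}
Let $f:\{1,\dots,N\}\to\{1,\dots,N-1\}\cup\{\bot\}$ be computable in time $E$, with $|f^{-1}(j)|\le K$ for all $j\ne\bot$. A structure of $\bigO(N/K)$ words lists all of $f^{-1}(j)$, for any $j\ne\bot$, in $\bigO(K^3(E+\log K)\log^4K)$ time. It is built in $\bigO(N(E+\log K)\log K)$ expected time.
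\end{lemma}

The domain of our function consists of the triples $(i,e,t)$ with $i\le\runs$, $e\le A$, and $t\le D$, plus one dummy element. Take the sample given by the $i$-th center and the $e$-th anchor of its window. Then $f(i,e,t)$ is the number of the $t$-th leaf containing this sample in depth-first order. It is $\bot$ if the sample or the leaf does not exist. The preimages of a leaf correspond exactly to its entries, so there are at most $K$ of them.

To evaluate $f$, we find the row of the center, extract its surroundings, and recompute the anchors. We then push the sample down the stored nodes, rebuilding each pivot, finding the class of the sample, and trying all operations. By Lemma~\ref{lem:size} this takes $E=\softO(Dm)$ time. So the samples of any leaf are listed in $\softO(K^3Dm)=\softO(\Lambda_k^4m)$ time, using $\bigO(A\runs D/K)=\bigO(\runs/L^{c+4})$ words.

One adjustment speeds up the construction for long patterns. If $\lceil n/M\rceil\le\runs/L^{c+3}$, we take as centers the multiples of $M$ in $[0,n)$ and store their rows. Lemma~\ref{lem:window} is then trivial, and the index $i$ ranges over these fewer centers. With either choice of centers, the windows now have total length $\softO(n)$.

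\subsection{Analysis}

Each of the $\bigO(L^2)$ pairs $(k,M)$ takes $\bigO(\runs/L^{c+3})$ words. This covers the predicates and a directory of the pairs, since they are stored only when $\runs>K^4$. The total is $\bigO(\runs/L^c)$ bits.

A query has $\softO(1)$ splits. By Lemma~\ref{lem:search} each causes $\softO((1+d)\Lambda_k)$ visits, and a visit takes $\softO(\Lambda_k^4m)$ time. If one match is enough, we halt at the first one found. By Corollary~\ref{cor:closure} a witnessed match exists whenever a match does, and by Lemma~\ref{lem:search} we halt no later than the first visit in phase $3$. So Lemma~\ref{lem:size} bounds the number of visits independently of $d$. The scan of all windows can halt in the same way.

For the construction, fix a pair $(k,M)$. The property in Lemma~\ref{lem:marks} is checked in $\softO(n)$ time, after naming the substrings of length $3\tau$ with a suffix array. We draw predicates until it holds. The contexts of all samples have total length $\softO(n)$, so the full tree is built in $\softO(nD)$ time, and the structure of Lemma~\ref{lem:inv} in $\softO(nD^2)$ expected time. Structures are built only when $D\le K<\runs^{1/4}$. We have proved:

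\begin{theorem}\label{thm:main}
Let $T\in\Sigma^n$ have $\runs$ runs in its Burrows-Wheeler transform, and let $c>0$ be a constant. The RLBWT of $T$, together with $\bigO(\runs/\log^cn)$ further bits, answers the following queries for any pattern $P$ of length $m$ and any threshold $k<m$. Here $\Lambda_k=9^k\binom{\lceil\log_2n\rceil+k}{k}$.
\begin{enumerate}
\item List the $d$ distinct substrings of $T$ within edit distance $k$ of $P$, each with its number of occurrences, in $(1+d)\,m\,\Lambda_k^5\log^{\bigO(1)}n$ time.
\item Return one such substring, or report that there is none, in $m\,\Lambda_k^5\log^{\bigO(1)}n$ time.
\end{enumerate}
Answers are always correct, and these bounds hold in the worst case. The index is built in $\softO(n\sqrt\runs)$ expected time, or in $\softO(n\Lambda_k^2)$ expected time if only thresholds up to $k$ are needed.
\end{theorem}

The theorem also holds for Hamming distance. The rewriting in Lemma~\ref{lem:dichotomy} turns an alignment without insertions and deletions into another such alignment, and the search uses only the moves \emph{replace} and \emph{stop}.

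The $r$-index~\cite{gnp} takes $\bigO(\runs)$ words and locates a string in $\bigO(\log\log n)$ time per character and per occurrence. We run it on each match. We can also try $k=0,1,2,\dots$ until a match appears; since $\Lambda_k$ grows geometrically, the last attempt dominates the cost. This gives:

\begin{corollary}
An index of $\bigO(\runs)$ words locates all $occ$ fragments of $T$ within edit distance $k$ of $P$ in $\softO((1+d)\,m\Lambda_k^5)+\bigO(occ\log\log n)$ time. Given no threshold, it locates a fragment at minimum distance $k^*<m$ from $P$ in $\softO(m\Lambda_{k^*}^5)$ time.
\end{corollary}

In particular, a best alignment is found in $m\,n^{o(1)}$ time whenever it has $o(\log n)$ edits. Cohen-Addad, Feuilloley, and Starikovskaya~\cite{cfs} showed, assuming the Strong Exponential Time Hypothesis, that for no $\varepsilon>0$ can an index built in polynomial time answer all such queries with $k=\Theta(\log n)$ in $\bigO(n^{1-\varepsilon})$ time. This holds even for patterns of polylogarithmic length. So additional space would not extend our subpolynomial bound to all $k=\bigO(\log n)$.

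We have not optimized the exponent $5$ or the logarithmic factors, and our construction does not run in compressed space. Whether the factor $m$ per distinct match can be avoided in $\bigO(\runs)$ words remains open.

\begin{thebibliography}{99}\small

\bibitem{bbm} J.~Bibbens, L.~Borevitz, and S.~McCauley. Space-efficient text indexing with mismatches using function inversion. arXiv:2604.01307, 2026.

\bibitem{bw} M.~Burrows and D.~J. Wheeler. A block-sorting lossless data compression algorithm. Technical Report 124, Digital Equipment Corporation, 1994.

\bibitem{chan} H.-L. Chan, T.-W. Lam, W.-K. Sung, S.-L. Tam, and S.-S. Wong. A linear size index for approximate pattern matching. \emph{J. Discrete Algorithms}, 9(4), 2011.

\bibitem{ckw} P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz. Faster approximate pattern matching: A unified approach. In \emph{FOCS}, 2020.

\bibitem{cfs} V.~Cohen-Addad, L.~Feuilloley, and T.~Starikovskaya. Lower bounds for text indexing with mismatches and differences. In \emph{SODA}, 2019.

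\bibitem{cgl} R.~Cole, L.-A. Gottlieb, and M.~Lewenstein. Dictionary matching and indexing with errors and don't cares. In \emph{STOC}, 2004.

\bibitem{ci} M.~Crochemore and L.~Ilie. Computing longest previous factor in linear time and applications. \emph{Inf. Process. Lett.}, 106(2), 2008.

\bibitem{dk} A.~Duyster and T.~Kociumaka. Random access in grammar-compressed strings: Optimal trade-offs in almost all parameter regimes. arXiv:2602.10864, 2026.

\bibitem{fiatnaor} A.~Fiat and M.~Naor. Rigorous time/space trade-offs for inverting functions. \emph{SIAM J. Comput.}, 29(3), 2000.

\bibitem{fn} J.~Fischer and L.~Nalbach. Move-rb: Faster bi-directional r-indexes and approximate pattern matching. arXiv:2609.30089, 2026.

\bibitem{gnp} T.~Gagie, G.~Navarro, and N.~Prezza. Fully functional suffix trees and optimal text searching in BWT-runs bounded space. \emph{J. ACM}, 67(1), 2020.

\bibitem{ghpt} D.~Gibney, J.~Huffstutler, M.~P. Parthasarathi, and S.~V. Thankachan. Repetition aware text indexing for matching patterns with wildcards. In \emph{ICALP}, 2025.

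\bibitem{hellman} M.~E. Hellman. A cryptanalytic time-memory trade-off. \emph{IEEE Trans. Inf. Theory}, 26(4), 1980.

\bibitem{kk} D.~Kempa and T.~Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. In \emph{STOC}, 2019.

\bibitem{kp} D.~Kempa and N.~Prezza. At the roots of dictionary compression: String attractors. In \emph{STOC}, 2018.

\bibitem{kr} T.~Kociumaka and J.~Radoszewski. Space-efficient $k$-mismatch text indexes. In \emph{SODA}, 2026. arXiv:2510.26264.

\bibitem{kst} G.~Kucherov, K.~Salikhov, and D.~Tsur. Approximate string matching using a bidirectional index. \emph{Theor. Comput. Sci.}, 638, 2016.

\bibitem{lv} G.~M. Landau and U.~Vishkin. Fast string matching with $k$ differences. \emph{J. Comput. Syst. Sci.}, 37(1), 1988.

\bibitem{mnsv} V.~M\"akinen, G.~Navarro, J.~Sir\'en, and N.~V\"alim\"aki. Storage and retrieval of highly repetitive sequence collections. \emph{J. Comput. Biol.}, 17(3), 2010.

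\bibitem{nt} T.~Nishimoto and Y.~Tabei. Optimal-time queries on BWT-runs compressed indexes. In \emph{ICALP}, 2021.

\bibitem{pp} A.~Policriti and N.~Prezza. Computing LZ77 in run-compressed space. In \emph{DCC}, 2016. arXiv:1510.06257.

\end{thebibliography}

\end{document}
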